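\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\EuScript O}}
\newcommand{\Nn}{{\EuScript N}}
\newcommand{\Aa}{{\EuScript A}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Gg}{{\EuScript G}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\gta}{{\mathfrak a}}
\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtn}{{\mathfrak n}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[A short proof of the converse to Theorem B]{A short proof of the converse to Cartan's Theorem B for real analytic and Nash sets}
\author{Claude}
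\date{Autonomous unpublished manuscript}

\begin{abstract}
By Cartan's Theorem B, every analytic function on a coherent analytic subset $X$ of an open set $\Omega\subset\R^n$ is the restriction of an analytic function on $\Omega$. In 2025 Fernando and Ghiloni showed that no other subset of $\Omega$ has this property, and they obtained the same characterization for Nash functions.

We give a one-page proof of both converses. An explicit substitution makes any germ at a point $a$ global modulo $\|x-a\|^2$. Nakayama's lemma then shows that the global equations of $X$ generate its local equations, and classical noetherianity theorems finish the proof. The argument needs no cohomology, complexification or dimension theory. In a separate section we also recover the finer theorems of Fernando and Ghiloni on non-extendable meromorphic functions with prescribed poles.
\end{abstract}

\maketitle

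\section{Introduction}\label{s1}

Fix an open set $\Omega\subset\R^n$, where $n\geq1$, and an arbitrary set $X\subset\Omega$. A function $f:X\to\R$ is \emph{analytic} if near each point of $X$ it is the restriction of an analytic function on an open subset of $\Omega$. If every such $f$ is the restriction of a single analytic function on $\Omega$, one says that $X$ has the \emph{analytic extension property}.

\begin{prob}\label{prob}
Which subsets of $\Omega$ have the analytic extension property?
\end{prob}

A closed subset of $\Omega$ is an \emph{analytic set} if it is locally the zero set of finitely many analytic functions, and it is \emph{$C$-analytic} if finitely many analytic functions on $\Omega$ define it. An analytic set is \emph{coherent} if the sheaf of ideals of analytic germs that vanish on it is of finite type. Cartan \cite{c} deduced from his Theorem B that coherent analytic sets have the extension property. Nardelli and Tancredi \cite{nt} observed that analytic sets without global equations never have it. Global equations are not sufficient: on Whitney's umbrella $\{y^2=zx^2\}$ the function $x/(z+1)$, with value $0$ at $(0,0,-1)$, is analytic and does not extend to $\R^3$ (see \cite[\S1]{fg}). Problem \ref{prob} was settled by Fernando and Ghiloni.

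\begin{thm}[{\cite[Thm.1.3]{fg}}]\label{thm1}
The subsets of $\Omega$ with the analytic extension property are exactly the coherent analytic subsets of $\Omega$.
\end{thm}

Suppose now that $\Omega$ is semialgebraic. A \emph{Nash function} on $\Omega$ is an analytic function with semialgebraic graph, and a \emph{Nash subset} of $\Omega$ is the zero set of finitely many Nash functions on $\Omega$. Its coherence is defined as above, by means of Nash germs. A function $f:X\to\R$ is \emph{local Nash} if near each point of $X$ it is the restriction of a Nash function on an open semialgebraic set. The \emph{Nash extension property} requires every such $f$ to be the restriction of a Nash function on $\Omega$.

\begin{thm}[{\cite[Thm.1.6]{fg}}]\label{thm2}
The subsets of an open semialgebraic set $\Omega$ with the Nash extension property are exactly the coherent Nash subsets of $\Omega$.
\end{thm}

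Here the sufficiency of coherence is due to Coste, Ruiz and Shiota \cite{crs,cs}. Thus, in both theorems the contribution of \cite{fg} is the necessity of coherence. The purpose of this article is to prove it by one short argument, valid for an arbitrary set $X\subset\Omega$ in both settings.

\subsection{Earlier proofs and related results}
The shortest route through \cite{fg}, indicated in its introduction, is the following. One starts with a germ $h$ at a point $a$ that vanishes on $X$ and is not a combination of global equations. One complexifies $X$ and selects, by a dimension count, a generic denominator $P=\sum_i\lambda_i(x_i-a_i)^2$ with $\lambda_i>0$. Theorem B, or its Nash analogue, provides a global function $g$ congruent to $h$ modulo $P$. Finally, the curve selection lemma gives an arc in the complexification along which the extendability of $(g/P)|_X$ leads to a contradiction. Another proof for a single pole appears in a lecture of Koll\'ar \cite{ko}. We know that lecture only through \cite{fg}, where it is described as a slight variant of the previous argument, so our comparison is with that account.

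We keep from \cite{fg} the idea of testing the extension property on a quotient $g/P$, and from \cite{nt} the use of $1/\|x-a\|^2$ when $a\notin X$. We make two changes.
\begin{itemize}
\item[(1)] The numerator $g$ is given by a formula (Lemma \ref{key}). This replaces Theorem B in the analytic case and the Coste--Ruiz--Shiota theorem in the Nash case.
\item[(2)] We extend the test function and use the extension to produce a global equation of $X$. Nakayama's lemma then replaces the complexification, the generic choice, the dimension count and the curve selection. The denominator is always $\|x-a\|^2$.
\end{itemize}
The model for (2) is the classical deduction of Theorem A from Theorem B (compare \cite{si} and Remark \ref{rems}(ii)).

\subsection*{Structure of the article}
Section \ref{s2} fixes the notation and states the classical results we quote. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s3}. Fernando and Ghiloni also construct `many' non-extendable meromorphic functions, with prescribed poles and obstructing sets \cite[Thms.1.4, 1.7, 6.6 \& 6.7]{fg}. We recover those statements in Section \ref{s4}. No result of \cite{fg} is used in any proof.

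\subsubsection*{Suggestion to the reader}
The converse to Theorem B needs only \S\ref{not}, Theorem \ref{noeth} and Section \ref{s3}. It is independent of \S\ref{classical} and Section \ref{s4}.

\section{Ideals of analytic and Nash sets}\label{s2}

\subsection{Local and global equations}\label{not}
We write $\Aa$ for either the sheaf $\an$ of analytic functions or the sheaf $\Nn$ of Nash functions. In the Nash case $\Omega$ and the open sets on which functions are defined are taken semialgebraic. An \emph{$\Aa$-function on $X$} is an analytic (resp. local Nash) function on $X$. The symbol $\ZZ(\cdot)$ denotes zero sets. For $a\in\Omega$ we put $\rho_a(x):=\|x-a\|^2$ and
\begin{align*}
\Ii(X)&:=\{f\in\Aa(\Omega):\ f|_X=0\},\qquad \Ii_a:=\Ii(X)\Aa_a,\\
\Jj_a&:=\{h\in\Aa_a:\ h\text{ vanishes on $X$ near $a$}\}.
\end{align*}
The ideals $\Ii_a\subset\Jj_a$ are the stalks of two sheaves of ideals $\Ii\subset\Jj$ on $\Omega$. Coherence of $X$ means that each point has a neighborhood on which finitely many functions generate all the stalks of $\Jj$.

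\subsection{Noetherianity}
The local rings $(\Aa_a,\gtm_a)$ are noetherian, by Weierstrass division (see \cite[\S8.2]{bcr} for Nash germs). We use Nakayama's lemma in the following form: \emph{if $\gta\subset\gtb$ are ideals of $\Aa_a$ and $\gtb\subset\gta+\gtm_a\gtb$, then $\gta=\gtb$.} We also need the following classical facts.

\begin{thm}\label{noeth}
{\rm(i) (Frisch \cite[Thm.I.9]{fr})} If $K\subset\R^n$ is a closed cube, the ring $\an(K)$ of germs along $K$ of analytic functions is noetherian.

{\rm(ii) (Efroymson, Risler; see \cite[Thm.8.7.18]{bcr})} If $\Omega$ is an open semialgebraic set, the ring $\Nn(\Omega)$ is noetherian.
\end{thm}

Their only role in the main proof is to ensure that a sheaf of ideals generated by global sections is of finite type. This standard fact is used in \cite[\S2]{fg} as well.

\subsection{Sufficiency of coherence}\label{classical}
A sheaf of ideals of $\Nn_\Omega$ is \emph{finite} if $\Omega$ is covered by finitely many open semialgebraic sets, on each of which the sheaf is generated by finitely many Nash functions.

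\begin{thm}[{\cite[Thm.3]{c}, \cite{crs,cs}}]\label{ab}
Let $\Ff$ be a sheaf of ideals of $\Aa_\Omega$ that is of finite type (resp. finite). Then:
\begin{itemize}
\item[(A)] Each stalk of $\Ff$ is generated by global sections of $\Ff$.
\item[(B)] The map $\Aa(\Omega)\to H^0(\Omega,\Aa_\Omega/\Ff)$ is surjective.
\end{itemize}
In the analytic case {\rm(A)} holds for every coherent sheaf of $\an_\Omega$-modules.
\end{thm}

If $X$ is a coherent analytic set, $\Jj$ is of finite type by definition. If $X$ is a coherent Nash set, then $\Jj=\Ii$ by \cite[\S2.B]{bfr}, so $\Jj$ is finite by Theorem \ref{noeth}(ii). In both cases the $\Aa$-functions on $X$ are the global sections of $\Aa_\Omega/\Jj$, and they extend to $\Omega$ by (B). This is the classical half of Theorems \ref{thm1} and \ref{thm2}.

\section{Proofs of the main results}\label{s3}

\subsection{Making a germ global}
The idea is to map $\R^n$ into a small ball around $a$ by a map that is congruent to the identity modulo $\rho_a$.

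\begin{lem}\label{key}
For each $a\in\R^n$ and each $h\in\Aa_a$ there exist $g\in\Aa(\R^n)$ and $u\in\Aa_a$ such that $g=h+\rho_au$ near $a$.
\end{lem}
\begin{proof}
Assume $a=0$ and write $\rho:=\rho_0$. Choose $\veps>0$ such that $h$ is defined on the ball $\{\|x\|<\veps\}$, and consider
$$
\varphi(x):=\frac{\veps^2x}{\veps^2+\|x\|^2}=x+\rho(x)v(x),\quad\text{where}\quad v(x):=\frac{-x}{\veps^2+\|x\|^2}.
$$
As $\|\varphi\|\leq\veps/2$ on $\R^n$, the function $g:=h\circ\varphi$ belongs to $\Aa(\R^n)$. Write $h(x+y)=h(x)+\sum_iy_ih_i(x,y)$, where the $h_i$ are convergent power series. Substituting $y=\rho(x)v(x)$, we obtain $g=h+\rho u$ with $u$ analytic on a smaller ball. In the Nash case $u$ is also semialgebraic, because it equals $(g-h)/\rho$ outside the origin.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $X\subset\Omega$ be a set such that each $\Aa$-function on $X$ extends to an element of $\Aa(\Omega)$. In view of \S\ref{classical}, it remains to show that $X$ is a coherent analytic (resp. Nash) set.

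\smallskip
\noindent{\sc Step 1.} \emph{$X=\ZZ(\Ii(X))$.} Let $a\in\Omega\setminus X$ and let $F\in\Aa(\Omega)$ extend $(1/\rho_a)|_X$. Then $1-\rho_aF$ belongs to $\Ii(X)$ and takes the value $1$ at $a$. This proves the assertion. It also shows that $\Ii_a=\Jj_a=\Aa_a$ for $a\notin X$.

\smallskip
\noindent{\sc Step 2.} \emph{$\Ii_a=\Jj_a$ for each $a\in X$.} Let $h\in\Jj_a$, and let $g$ and $u$ be as in Lemma \ref{key}. As $h$ vanishes on $X$ near $a$, we have $g=\rho_au$ on $X$ near $a$. Hence the function
\begin{equation}\label{test}
f:X\to\R,\quad x\mapsto\begin{cases}
g(x)/\rho_a(x)&\text{if $x\neq a$,}\\
u(a)&\text{if $x=a$}
\end{cases}
\end{equation}
agrees with $u$ on $X$ near $a$, so it is an $\Aa$-function on $X$. Let $F\in\Aa(\Omega)$ extend $f$. Then $g-\rho_aF\in\Ii(X)$ and $F-u\in\Jj_a$, so
\begin{equation}\label{identity}
h=(g-\rho_aF)+\rho_a(F-u)\in\Ii_a+\rho_a\Jj_a.
\end{equation}
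Thus $\Jj_a\subset\Ii_a+\gtm_a\Jj_a$, and Nakayama's lemma gives $\Ii_a=\Jj_a$.

\smallskip
\noindent{\sc Step 3.} \emph{Finiteness.} In the analytic case, let $K\subset\Omega$ be a closed cube centered at a given point of $\Omega$. By Theorem \ref{noeth}(i) finitely many $f_1,\ldots,f_r\in\Ii(X)$ generate $\Ii(X)\an(K)$. By Steps 1 and 2 their common zero set in $K$ is $X\cap K$, and they generate $\Ii_b=\Jj_b$ for each $b\in K$. Consequently, $X$ is a coherent analytic subset of $\Omega$.

In the Nash case, finitely many $f_1,\ldots,f_r$ generate $\Ii(X)$ by Theorem \ref{noeth}(ii). Their common zero set is $X$, and they generate $\Ii_b=\Jj_b$ for each $b\in\Omega$. Consequently, $X$ is a coherent Nash subset of $\Omega$.\qed

\begin{remarks}\label{rems}
(i) The proof provides explicit non-extendable functions. Let $X$ be a non-coherent $C$-analytic (resp. Nash) set. By the argument of Step 3 there is a point $a\in X$ with $\Ii_a\neq\Jj_a$, say $a=0$. By Nakayama's lemma, every system of generators of $\Jj_0$ contains a germ $h\notin\Ii_0+\rho_0\Jj_0$. For small $\veps>0$ the meromorphic function
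$$
\frac{1}{\|x\|^2}\,h\Big(\frac{\veps^2x}{\veps^2+\|x\|^2}\Big)
$$
induces the $\Aa$-function \eqref{test} on $X$. By \eqref{identity} it has no extension in $\Aa(\Omega)$.

(ii) The cohomological meaning of Step 2 is the following. For a closed set $X$, the analytic extension property amounts to $H^1(\Omega,\Jj)=0$. The usual deduction of Theorem A would require the vanishing of $H^1$ for the product of $\Jj$ and the ideal sheaf of the point $a$. Over $\R$ a point has the single equation $\rho_a$, so one may use instead the sheaf $\rho_a\Jj$, which is isomorphic to $\Jj$.
\end{remarks}

\section{Non-extendable functions with prescribed poles}\label{s4}

In this section $X$ is a $C$-analytic (resp. Nash) subset of $\Omega$ with empty interior. The last condition is harmless, because the interior of such a set is a union of connected components of $\Omega$, which can be discarded. Following \cite{fg}, we define the set of \emph{tails} of $X$ and the \emph{obstructing set} of a fraction $g/q$, where $g,q\in\Aa(\Omega)$, as
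$$
T(X):=\{x\in X:\ \Ii_x\neq\Jj_x\},\qquad {\tt O}(g/q):=\{x\in X:\ g_x\notin q\Aa_x+\Ii_x\}.
$$

\begin{thm}\label{poles}
Let $Y\subset X$ be a $C$-analytic (resp. Nash) subset of $\Omega$ and let $U\subset\Omega$ be an open neighborhood of $Y$. Define
$$
G:=\{h\in\Aa(U):\ h|_{X\cap U}=0\},\qquad E:=\{y\in Y:\ G\Aa_y\neq\Ii_y\}.
$$
Then there exist $g,q\in\Aa(\Omega)$ with $\ZZ(q)=Y$ such that:
\begin{itemize}
\item[(i)] $g|_X=q|_X\cdot f$ for some $\Aa$-function $f$ on $X$.
\item[(ii)] The set of poles $\{x\in\Omega:\ g_x\notin q\Aa_x\}$ of $g/q$ is $Y$.
\item[(iii)] ${\tt O}(g/q)=E$.
\end{itemize}
If $E\neq\varnothing$, then $f$ has no extension in $\Aa(\Omega)$.
\end{thm}

As $\Ii_y\subset G\Aa_y\subset\Jj_y$, we always have $E\subset Y\cap T(X)$. The hypotheses of \cite[Thms.6.6 \& 6.7]{fg} include the existence of $h\in G$ with $h_y\notin\Ii_y$ for all $y\in Y\cap T(X)$. In that case $E=Y\cap T(X)$, so Theorem \ref{poles} contains both results.

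\subsection{Preliminary results}
We need two standard facts, and we include their proofs. The use of Baire's theorem along a countable dense set follows \cite[\S5]{fg}.

\begin{lem}\label{flat}
The homomorphism $\Aa(U)\to\Aa_y$ is flat for each $y\in U$.
\end{lem}
\begin{proof}
{\sc Analytic case.} The sheaf of relations among finitely many elements of $\an(U)$ is coherent by Oka's theorem. By Theorem \ref{ab}(A) its stalk at $y$ is generated by global relations. This is the equational criterion for flatness.

\noindent{\sc Nash case.} Iterating Lemma \ref{key}, we see that $\Nn(U)\to\Nn_y/\rho_y^k\Nn_y$ is surjective for each $k\geq1$. Its kernel is $\rho_y^k\Nn(U)$, because $\rho_y$ vanishes only at $y$. If $\gtn\subset\Nn(U)$ is the maximal ideal of $y$, it follows that $\Nn(U)/\gtn^k\cong\Nn_y/\gtm_y^k$ for each $k$. Thus, the noetherian local rings $\Nn(U)_\gtn$ and $\Nn_y$ have the same completion. As it is faithfully flat over both, $\Nn_y$ is flat over $\Nn(U)_\gtn$, hence over $\Nn(U)$.
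\end{proof}

\begin{lem}\label{baire}
Let $(y_j,\gtb_j)_j$ be a countable family, where $y_j\in U$ and $\gtb_j$ is an ideal of $\Aa_{y_j}$ that does not contain $G\Aa_{y_j}$. Then there exists $h\in G$ such that $h_{y_j}\notin\gtb_j$ for all $j$.
\end{lem}
\begin{proof}
We first find a real Fr\'echet space $L$ and a linear map $\lambda:L\to G$ with two properties: $\lambda(L)$ generates $G\Aa_x$ for each $x\in U$, and the Taylor coefficients of $\lambda(H)$ at each point depend continuously on $H\in L$.

In the Nash case, let $L$ be the real span of a finite system of generators of $G$ and let $\lambda$ be the inclusion. In the analytic case, the sheaf $G\an_U$ is coherent by Theorem \ref{noeth}(i). By \cite[\S1, Props.2 \& 5]{c} the sheaf $G\an_U\otimes_\R\C$ is the restriction of a coherent sheaf of ideals $\Gg$ on a Stein open neighborhood $V\subset\C^n$ of $U$. Let $L$ be the space of holomorphic functions on $V$ that vanish on $X\cap U$, and put $\lambda(H):=\operatorname{Re}(H|_U)$. The global sections of $\Gg$ belong to $L$, and they generate the stalks of $\Gg$ by Theorem A on $V$. Their real and imaginary parts on $U$ belong to $\lambda(L)$ and generate each $G\an_x$.

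Now each $L_j:=\{H\in L:\ \lambda(H)_{y_j}\in\gtb_j\}$ is a proper linear subspace of $L$. It is closed, because $\gtb_j=\bigcap_k(\gtb_j+\gtm_{y_j}^k)$ by Krull's intersection theorem, and membership in $\gtb_j+\gtm_{y_j}^k$ is a linear condition on finitely many Taylor coefficients. By Baire's theorem there exists $H\in L\setminus\bigcup_jL_j$, and we take $h:=\lambda(H)$.
\end{proof}

\subsection{Proof of Theorem \ref{poles}}
Choose $p\in\Aa(\Omega)$ with $\ZZ(p)=Y$, for instance a sum of squares of equations of $Y$, and put $q:=p^2$.

\smallskip
\noindent{\sc Step 1.} \emph{If $y\in Y$ and $\gta\subsetneq G\Aa_y$ is an ideal of $\Aa_y$, then $G\Aa_y\not\subset q\Aa_y+\gta$.} For each $w\in\Aa(U)$ the functions $p^2w$ and $pw$ have the same zeros, so $(G:p^2)=(G:p)$. By Lemma \ref{flat} we deduce $(G\Aa_y:p^2)=(G\Aa_y:p)$. Suppose each $s\in G\Aa_y$ can be written as $s=p^2w+b$, with $w\in\Aa_y$ and $b\in\gta$. Then $p^2w\in G\Aa_y$, so $pw\in G\Aa_y$ and $s\in pG\Aa_y+\gta$. As $p(y)=0$, Nakayama's lemma gives $G\Aa_y=\gta$, which is a contradiction.

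\smallskip
\noindent{\sc Step 2.} \emph{There exists $h\in G$ such that}
\begin{equation}\label{generic}
h_y\notin q\Aa_y\ \text{ for all $y\in Y$},\qquad h_y\notin q\Aa_y+\Ii_y\ \text{ for all $y\in E$}.
\end{equation}
Step 1 applies with $\gta=\Ii_y$ at each $y\in E$. It applies with $\gta=0$ at each $y\in Y$, because $X$ has empty interior, so a global equation of $X$ has non-zero germs. By Lemma \ref{baire} some $h\in G$ satisfies the first condition on a countable dense subset of $Y$ and the second on a countable dense subset of $E$. If either condition fails at a point, the relation that expresses this failure holds on a whole neighborhood. Thus, \eqref{generic} follows by density.

\smallskip
\noindent{\sc Step 3.} \emph{Construction of $g$ and $f$.} The sheaf $\Aa_\Omega/q\Aa_\Omega$ is supported on the closed set $Y\subset U$, so $h$ defines a global section of it. By Theorem \ref{ab}(B) there exists $g\in\Aa(\Omega)$ such that $g_x-h_x\in q\Aa_x$ for each $x\in U$. As the germs of $q$ are non-zero, the local quotients glue to an $\Aa$-function $u$ on $U$ with $g=h+qu$. Define $f:=u$ on $X\cap U$ and $f:=g/q$ on $X\setminus Y$. The two definitions agree on the overlap, because $h|_{X\cap U}=0$. This proves (i).

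Outside $Y$ the germs of $q$ are units. At the points of $Y$ we have $g_y\equiv h_y$ modulo $q\Aa_y$, and $h_y\in\Ii_y$ if $y\in Y\setminus E$. Hence (ii) and (iii) follow from \eqref{generic}. Finally, if $F\in\Aa(\Omega)$ extends $f$, then $g-qF\in\Ii(X)$, so $E={\tt O}(g/q)=\varnothing$.\qed

\begin{remarks}
(i) The equality $E=Y\cap T(X)$ holds if $X\cap U$ is coherent, because then $G\Aa_y=\Jj_y$ by \S\ref{classical} applied to $U$. It also holds if $Y$ is closed and discrete (resp. finite) and $U$ is a union of disjoint balls centered at the points $y\in Y$, small enough for generators of $\Jj_y$ to be defined there and to vanish on $X$.

(ii) If $X$ is not coherent, then $T(X)$ is infinite. Indeed, it is non-empty by Remark \ref{rems}(i), and it has no isolated points. To see this, suppose that a small ball $B$ meets $T(X)$ only at its center $a$, and choose $h\in\Aa(B)$ that vanishes on $X\cap B$ and satisfies $h_a\notin\Ii_a$. The sheaf equal to $\Ii+h\Aa$ on $B$ and to $\Ii$ on $\Omega\setminus\{a\}$ is of finite type (resp. finite), and its global sections belong to $\Ii(X)$. Theorem \ref{ab}(A) gives $h_a\in\Ii_a$, which is a contradiction. Thus, by (i), infinitely many different obstructing sets occur. This is the sense of `many' in \cite[Thms.1.4 \& 1.7]{fg}.
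\end{remarks}

\end{document}
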